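\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ob}{\operatorname{Ob}}

\title[Divergent expansions at normal crossings]
{Divergence of the expansion of conical K\"ahler--Einstein metrics at normal crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
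We prove that the asymptotic expansion of a conical K\"ahler--Einstein metric at a crossing of the divisor can diverge. For every pair of rational cone angles, neither of orbifold type, we construct a log smooth surface with ample log canonical divisor whose K\"ahler--Einstein potential has factorially growing coefficients at a crossing with these angles. In the presence of a finite symmetry, the divergence is forced by an explicit condition on finitely many terms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a compact K\"ahler manifold and let $D=\sum(1-\beta_i)D_i$, $0<\beta_i<1$, be a divisor with simple normal crossing support. A K\"ahler metric on $X\setminus D$ is called conical if, in coordinates in which $D$ is $\sum_{i\le k}(1-\beta_i)\set{z_i=0}$, it is uniformly equivalent to
\[
\sum_{i\le k}\abs{z_i}^{2\beta_i-2}dz_id\bar z_i+\sum_{i>k}dz_id\bar z_i .
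\]
When $K_X+D$ is ample, there is a unique conical metric with $Ric(\omega)=-\omega$ off $D$, by Guenancia and P\u aun \cite{GP} (see also \cite{CGP}).

Along a smooth divisor, the regularity theory of these metrics begins with Donaldson's Schauder estimate \cite{Don}. After Brendle's work on angles below $\pi$ \cite{Bre}, Jeffres, Mazzeo and Rubinstein \cite{JMR} obtained a complete asymptotic expansion. Yin and Zheng \cite{YZ} then narrowed down the powers and logarithms that can occur in it. For normal crossings, the Schauder estimate is due to Guo and Song \cite{GS}, with a second proof by de Borbon and Edwards \cite{dBE}. An extension of \cite{JMR} was announced by Mazzeo and Rubinstein (see \cite{MR,Rub}).

The K\"ahler--Einstein equation is elliptic and analytic, so one may hope that such an expansion converges and gives a local formula for the metric. This is so for orbifold metrics. Convergence theorems for analytic data are also known for the Fefferman--Graham and Cheng--Yau expansions \cite{Kic,HJ}, although these contain logarithms. We show that the hope fails at crossings. It fails for every pair of rational angles that are not of orbifold type, and it fails for the canonical metrics of projective pairs (Theorem \ref{thm:global}).

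We describe the local result first. Fix rational numbers $\beta_1,\beta_2\in(0,1)$ and let $d_i$ be the denominator of $1/\beta_i$. \emph{We assume throughout that $d_1,d_2\ge2$.} (If $d_i=1$, a local branched cover removes the $i$-th component and there is no crossing left.) Put
\[
x=z_1^{\beta_1},\quad y=z_2^{\beta_2},\quad r^2=\abs x^2+\abs y^2,\quad \omega_\beta=\ddb r^2,\quad S=\set{r=1}.
\]
Near the origin of $\mathbb C^2$, the equation $Ric=\lambda\omega$ takes the form
\begin{equation}\label{eqn:main}
(\ddb\varphi)^2=e^{-\lambda\varphi}\omega_\beta^2,\qquad \varphi=r^2+u .
\end{equation}
Let $d=d_1d_2$ and $0<\alpha<1/d$. Suppose that $u$ is $O(r^{2+\alpha})$ in the sense of the weighted H\"older space $C^{2,\alpha}_{2+\alpha}$ of Section \ref{subsec:estimate}. A standard argument (Proposition \ref{prop:expansion}) then gives an expansion
\begin{equation}\label{eqn:expansion}
u\sim\sum_{\sigma\in d^{-1}\Z,\ \sigma>2}u_\sigma,\qquad u_\sigma=r^\sigma\sum_{m}u_{\sigma,m}(\log r)^m,
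\end{equation}
where the inner sums are finite and the $u_{\sigma,m}$ are functions on $S$. Project $r^\sigma u_{\sigma,0}$ orthogonally in $L^2(S)$ to the homogeneous $\omega_\beta$-harmonic functions of degree $\sigma$. The formal sum $c(u)$ of these projections is called the \emph{harmonic data} of $u$. It determines the whole series.

A function has \emph{mode} $(\mu_1,\mu_2)\in\beta_1^{-1}\Z\times\beta_2^{-1}\Z$ if its dependence on $\theta_i=\arg z_i$ is $e^{\sqrt{-1}(\beta_1\mu_1\theta_1+\beta_2\mu_2\theta_2)}$. We fix two modes $(a,-b)$ and $(\mu,-\nu)$, where $a,b$ are positive integers and $\mu,\nu>0$, as follows.
\begin{enumerate}[(M1)]
\item If $(d_1,d_2)\ne(2,2)$, we require
\[
\mu,\ \nu,\ \mu+\nu\notin\Z,\qquad a-\mu\ge5,\qquad b-\nu\ge5,\qquad \frac\mu a-\frac\nu b\ge\frac12 .
\]
This is possible: choose $\nu$ and $a-\mu$ first, then take $a$ and $b$ large.
\item If $d_1=d_2=2$, we take the odd integers $a=2/\beta_1$, $b=2/\beta_2$, and $\mu=a/2$, $\nu=3b/2$.
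\end{enumerate}
Let $\Lambda$ be the lattice generated by these two modes. Let $\G$ be the finite group of rotations of $(z_1,z_2)$ whose invariant modes form $\Lambda$. Finally, set
\[
\gamma=a+b-2,\qquad A=\frac{\bar x^ay^b}{ab},
\]
and fix a nonzero homogeneous harmonic function $V$ of mode $(\mu,-\nu)$ and degree $\sigma_0>2+2\gamma$. Consider the following conditions.
\begin{enumerate}[(S1)]
\item $u$ is real, $\G$-invariant, and lies in $C^{2,\alpha}_{2+\alpha}$ near the origin.
\item The coefficient $\kappa$ of $A$ in $c(u)$ is not zero.
\item The part of $c(u)$ of degree at most $\sigma_0$ with modes outside $\Z(a,-b)$ is $\re(\kappa'V)$ for some $\kappa'\ne0$.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $\lambda\in\mathbb R$, and let $u$ solve \eqref{eqn:main} and satisfy (S1)--(S3). Then there is $c>0$ with the following property. For every $J\ge1$, the term $u_{\sigma_0+2\gamma J}$ has degree exactly $J$ in $\log r$, and
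\begin{equation}\label{eqn:factorial}
\norm{u_{\sigma_0+2\gamma J,\,J}}_{L^2(S)}\ge c^J J!\,.
\end{equation}
In particular, the terms of the series \eqref{eqn:expansion} are unbounded on every annulus $\set{r_1\le r\le r_2}$ with $0<r_1<r_2$.
\end{thm}

Let us indicate the proof. The harmonic data with modes in $\Z(a,-b)$ generate a formal solution which is an ordinary power series in $x,\bar x,y,\bar y$. We linearize the equation at this solution. A term of the linearized expansion can acquire a logarithm only after both components of its mode have changed sign, and this raises its degree by at least $2\gamma$. We compute the cheapest way of gaining a logarithm exactly. At degree $j$ its amplitude is larger by a factor $j^2$ than the normalization of the harmonic functions can absorb. After $J$ steps this gives $(J!)^2$, while the $J$-th power of the logarithm only comes with $1/J!$. The condition $\sigma_0>2+2\gamma$ ensures that no nonlinear term reaches the same coefficient.

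Conditions (S2) and (S3) concern finitely many terms. This allows us to impose them on a compact surface, by adding curves of small weight to the divisor and moving them.

\begin{thm}\label{thm:global}
Let $\beta_1,\beta_2\in(0,1)$ be rational, with $1/\beta_1,1/\beta_2\notin\Z$. There is a $\mathbb Q$-divisor
\[
D=(1-\beta_1)\set{z_1=0}+(1-\beta_2)\set{z_2=0}+D'
\]
on $X=\mathbb P^1\times\mathbb P^1$, with simple normal crossing support, coefficients in $(0,1)$ and $K_X+D$ ample, whose conical K\"ahler--Einstein metric $\omega$ has the following property. After multiplying $z_1,z_2$ by positive constants, the potential $\varphi=\log(\omega^2/\omega_\beta^2)$ satisfies the hypotheses of Theorem \ref{thm:main} at the origin, with $\lambda=-1$. Hence its expansion there diverges factorially.
\end{thm}

\begin{cor}\label{cor:main}
For the same angles and every $n\ge2$, there are $n$-dimensional log smooth pairs with ample log canonical divisor whose K\"ahler--Einstein potential has a divergent expansion along a crossing. Local examples exist for every Einstein constant $\lambda$.
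\end{cor}

Our examples are specially positioned. We do not decide whether divergence occurs for a generic divisor, and we do not treat irrational angles.

\section{Preliminaries}\label{sec:setup}

This section collects the facts we need about the flat cone $\omega_\beta$ and about the existence of expansions. The methods are standard; they go back to Kondrat'ev \cite{Kon}, and similar weighted spaces are used in \cite{dBS}.

\subsection{Harmonic functions}\label{subsec:harmonic}
Write $\triangle=\partial_x\partial_{\bar x}+\partial_y\partial_{\bar y}$. For a given mode $(\mu_1,\mu_2)$ and $m,s\in\mathbb C$, set
\[
E(m,s)=\frac{e^{\sqrt{-1}(\beta_1\mu_1\theta_1+\beta_2\mu_2\theta_2)}\abs x^{2m+\abs{\mu_1}}\abs y^{2s+\abs{\mu_2}}}{\Gamma(m+1)\Gamma(m+\abs{\mu_1}+1)\Gamma(s+1)\Gamma(s+\abs{\mu_2}+1)} .
\]
This is a monomial $x^{k_1}\bar x^{k_2}y^{k_3}\bar y^{k_4}$ divided by $\prod\Gamma(k_i+1)$, where $m$ is the smaller of $k_1,k_2$ and $s$ is the smaller of $k_3,k_4$. In this normalization, a derivative just lowers an exponent by one. Multiplication by the $l$-th power of a variable raises its exponent $k$ by $l$ and produces the factor $(k+1)_l=(k+1)\cdots(k+l)$. In particular,
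\begin{equation}\label{eqn:shift}
\triangle E(m,s)=E(m-1,s)+E(m,s-1),\qquad E(-1,s)=E(m,-1)=0 .
\end{equation}
Hence
\[
H_j=\sum_{s=0}^j(-1)^sE(j-s,s),\qquad j=0,1,2,\dots,
\]
is harmonic of degree $\sigma=2j+\abs{\mu_1}+\abs{\mu_2}\in d^{-1}\Z$.

On $S$, the function $\tau=\abs y^2$ is uniformly distributed in $[0,1]$; we give $S$ total mass one. Leibniz's rule shows that, up to its phase,
\begin{equation}\label{eqn:rodrigues}
H_j=\frac{\tau^{-\abs{\mu_2}/2}(1-\tau)^{-\abs{\mu_1}/2}}{Z}\frac{d^j}{d\tau^j}\left[\tau^{j+\abs{\mu_2}}(1-\tau)^{j+\abs{\mu_1}}\right],
\end{equation}
where $Z=j!\,\Gamma(j+\abs{\mu_1}+1)\Gamma(j+\abs{\mu_2}+1)$. This is Rodrigues' formula for the Jacobi polynomials. So the $H_j$ of all modes form an orthogonal basis of $L^2(S)$, and
\begin{equation}\label{eqn:norm}
\norm{H_j}^{-2}_{L^2(S)}=(\sigma+1)\,Z\,\Gamma(j+\abs{\mu_1}+\abs{\mu_2}+1).
\end{equation}
A bounded function that is harmonic off the axes is weakly harmonic across them, so it is a series in the $H_j$.

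We have $\triangle(H_j\log r)=\frac{\sigma+1}{2}r^{-2}H_j$. Let $f$ be homogeneous of degree $\sigma-2$, with the same mode as $H_j$. Then $f$ is the Laplacian of $\Ob(f)H_j\log r$ plus a homogeneous function, where
\[
\Ob(f)=\frac{2\langle f,H_j\rangle}{(\sigma+1)\norm{H_j}^2}.
\]

\begin{lem}\label{lem:ob}
If $m+s=j-1$ and $\re m,\re s>-1$, then
\[
\Ob(E(m,s))=-\frac2\pi\sin\pi s .
\]
\end{lem}

\begin{proof}
Because $m+s=j-1$,
\[
\frac{d^j}{d\tau^j}\left[\tau^s(1-\tau)^m\right]=\frac{\Gamma(s+1)}{\Gamma(-m)}\tau^{s-j}(1-\tau)^{m-j}.
\]
Insert \eqref{eqn:rodrigues} in $\langle E(m,s),H_j\rangle$ and integrate by parts $j$ times. The boundary terms vanish and a beta integral remains. This gives
\[
\langle E(m,s),H_j\rangle=\frac{(-1)^j}{Z\,\Gamma(j+\abs{\mu_1}+\abs{\mu_2}+1)\,\Gamma(m+1)\Gamma(-m)} .
\]
The reflection formula gives $(-1)^j/(\Gamma(m+1)\Gamma(-m))=-\pi^{-1}\sin\pi s$. Now use \eqref{eqn:norm}.
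\end{proof}

\subsection{Estimates in weighted spaces}\label{subsec:estimate}
H\"older norms are taken with respect to the cone distance. The $C^{2,\alpha}_\beta$ norm controls the $C^\alpha$ norms of $u$, of $u_{x\bar x}$ and $u_{y\bar y}$, and of the first derivatives and mixed second derivatives in the polar orthonormal frames of the two factors. We use the Schauder estimate \cite[Corollary 1.1, Theorem 1.2]{GS}. It says that if $g$ is a conical metric with $C^\alpha$ coefficients, $u$ is continuous and $\triangle_gu=f\in C^\alpha$ off the divisor, then on compact subsets
\[
\norm u_{C^{2,\alpha}_\beta}\le C(\norm u_{C^0}+\norm f_{C^\alpha}).
\]
Our $\alpha$ is in the allowed range, since $\alpha<1/d\le1/\beta_i-1$. By Moser's estimate, $\norm u_{C^0}$ may be replaced by $\norm u_{L^1}$ on a larger set.

For $\sigma\in\mathbb R$, let $C^\alpha_\sigma$ and $C^{2,\alpha}_\sigma$ consist of the functions on $\set{r>0}$ whose restrictions to the annuli $\set{t/2\le r\le2t}$, rescaled to unit size, have $C^\alpha$ or $C^{2,\alpha}_\beta$ norm $O(t^\sigma)$. A \emph{term of degree $\sigma$} is a finite sum $r^\sigma\sum_mf_m(\log r)^m$, where the $f_m$ are functions on $S$.

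\begin{lem}\label{lem:linear}
Let $\sigma>0$.
\begin{enumerate}[(1)]
\item If $\sigma\notin d^{-1}\Z$, then $\triangle:C^{2,\alpha}_\sigma\to C^\alpha_{\sigma-2}$ is an isomorphism.
\item For each term $f$ of degree $\sigma-2$ with $C^\alpha$ coefficients, there is a unique term $Rf$ of degree $\sigma$, with $C^{2,\alpha}_\beta$ coefficients, such that $\triangle Rf=f$ and $c(Rf)=0$. Any other solution which is a term of degree $\sigma$ with bounded coefficients differs from $Rf$ by a combination of the $H_j$.
\item If $\phi\in C^{2,\alpha}_\beta$ is $\G$-invariant, then there are constants $c_1,c_2$ such that $\phi-\phi(0)-c_1\abs x^2-c_2\abs y^2\in C^{2,\alpha}_{2+\alpha}$ near the origin. The constants and the remainder are bounded in terms of $\norm\phi_{C^{2,\alpha}_\beta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Along a basis element of degree $\sigma'$, the operator $4r^2\triangle$ acts as $(r\partial_r-\sigma')(r\partial_r+\sigma'+2)$. After conjugation by $r^\sigma$, its inverse is a convolution in $\log r$. The kernel is bounded by $e^{-\eta\abs{\log r}}$, where $\eta>0$ is the distance from $\sigma$ to $d^{-1}\Z$. This bounds $r^{-\sigma}\norm{u(r,\cdot)}_{L^2(S)}$, and the Schauder estimate gives (1).

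For (2), solve for the coefficients in decreasing order of $m$, separately on the harmonic functions of degree $\sigma$ and on their orthogonal complement.

For (3), note that $\triangle\phi-\triangle\phi(0)\in C^\alpha_\alpha$ near the origin. By (1), $\phi$ is the sum of a multiple of $r^2$, an element of $C^{2,\alpha}_{2+\alpha}$ and a bounded harmonic function. It remains to see that every nonzero mode of $\Lambda$ has $\abs{\mu_1}+\abs{\mu_2}>2$. This is clear if both components are nonzero, since each then exceeds $1$ in absolute value. If $k(\mu,-\nu)+n(a,-b)=(\mu_1,0)\ne0$, then $\abs k\ge2$ because $\nu/b\notin\Z$. So $\abs{\mu_1}=\abs k a\abs{\mu/a-\nu/b}\ge a\ge3$. The case $(0,\mu_2)$ is the same.
\end{proof}

\subsection{The complex Monge--Amp\`ere equation}\label{subsec:equation}
Equation \eqref{eqn:main} reads
\begin{equation}\label{eqn:MA}
\triangle u=F(u):=-\tfrac12Q(u,u)+e^{-\lambda(r^2+u)}-1,
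\end{equation}
where
\[
Q(u,v)=u_{x\bar x}v_{y\bar y}+u_{y\bar y}v_{x\bar x}-u_{x\bar y}v_{y\bar x}-u_{y\bar x}v_{x\bar y}.
\]
Its linearization at $u$ is
\[
L_uv=\triangle v+Q(u,v)+\lambda e^{-\lambda(r^2+u)}v .
\]
The part of $F(u)$ of degree $\sigma-2$ involves only terms of $u$ of degree less than $\sigma$. Therefore, any harmonic data of degrees greater than $2$ belong to exactly one formal solution. The same is true for $L_uv=0$.

\begin{prop}\label{prop:expansion}
\begin{enumerate}[(1)]
\item A solution $u\in C^{2,\alpha}_{2+\alpha}$ of \eqref{eqn:MA} near the origin has an expansion \eqref{eqn:expansion}, which is a formal solution. Precisely, $u-\sum_{\sigma<M}u_\sigma\in C^{2,\alpha}_M$ near the origin for every $M>2$ outside $d^{-1}\Z$. Each coefficient and each remainder is bounded in terms of the norm of $u$ on a fixed ball.
\item Every formal solution agrees, up to any prescribed order, with an actual solution on a small ball. The latter is real and $\G$-invariant if the former is.
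\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $u$ has an expansion with remainder in $C^{2,\alpha}_M$, where $M\ge2+\alpha$. Then $F(u)$ has an expansion with remainder in $C^\alpha_{M'-2}$ for any $M'\le M+\alpha$. Take $M'\notin d^{-1}\Z$. Apply $R$ to the terms of this expansion, and apply Lemma \ref{lem:linear}(1) to a cut-off of the remainder. The sum of the results differs from $u$ by a bounded harmonic function near the origin. So $u$ has an expansion up to order $M'$, and we iterate.

(2) Let $P$ be the formal solution truncated at order $M\notin d^{-1}\Z$, and let $\chi$ be a radial cut-off at scale $r_0$. The function $F(P)-\triangle P$ is $O(r^{M-2+\eta})$ for some $\eta>0$, in the weighted sense. Hence the map $w\mapsto\triangle^{-1}\chi(F(P+w)-\triangle P)$ is a contraction of the unit ball of $C^{2,\alpha}_M$ when $r_0$ is small. Its fixed point gives the solution $P+w$.
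\end{proof}

The same proofs apply to $L_uv=0$ and to the equation for a difference quotient of two solutions. A $\G$-invariant solution of $L_uv=0$ may also contain terms of degree $0$ and $2$. The bounds in (1) show that if a bounded sequence of solutions converges pointwise, then so does each coefficient of the expansion.

\section{The linearized equation}\label{sec:linear}

In this section, $U$ is a real formal solution of \eqref{eqn:MA} whose harmonic data have modes in $\Z(a,-b)$. We assume that the coefficient $\kappa$ of $A$ is not zero, and we write $L=L_U$.

\subsection{Formal consideration}
By \eqref{eqn:shift}, for an integer $m\ge0$,
\begin{equation}\label{eqn:finite}
\triangle\sum_{i=0}^m(-1)^iE(m-i,s+1+i)=E(m,s).
\end{equation}
The harmonic functions with modes in $\Z(a,-b)$ are polynomials in $x,\bar x,y,\bar y$. By \eqref{eqn:finite} and induction on the degree, so is every term of $U$.

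Let $\partial$ denote differentiation with respect to the explicit variable $\log r$; on terms of degree $\sigma$ it equals $r\partial_r-\sigma$. Since $U$ contains no logarithms, $\partial$ commutes with $L$. Thus $\partial$ acts on the formal solutions of $Lv=0$, and we define an operator $\N$ on harmonic data by
\[
c(\partial v)=\N c(v).
\]
The harmonic part of the coefficient of $(\log r)^J$ in $v$ is then $\N^Jc(v)/J!$.

The formal solution with $c(v)=H$ is the sum of the expressions
\begin{equation}\label{eqn:path}
RB_k\cdots RB_1H,\qquad k\ge0 .
\end{equation}
Each $B_i$ is either $-Q(P,\cdot)$, for a monomial $P$ of $U$, or multiplication by $-P$, for a monomial $P$ of $\lambda e^{-\lambda(r^2+U)}$. We call \eqref{eqn:path} a \emph{path}. If $B_i$ shifts the mode by $n_i(a,-b)$, the \emph{length} of the path is $\sum\abs{n_i}$.

A monomial of mode $n(a,-b)$ has degree at least $\abs n(a+b)$, and the monomials of $U$ of mode zero have degree at least $4$. The step $RB_i$ raises the degree by $\deg P-2$ in the first case and by $\deg P+2$ in the second. Consequently,
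\begin{equation}\label{eqn:cost}
\text{a path of length $\ell$ raises the degree by at least $\gamma\ell$.}
\end{equation}
Equality holds only if every step is $-Q(\kappa A,\cdot)$ or $-Q(\bar\kappa\bar A,\cdot)$.

\begin{lem}\label{lem:sign}
A path contains no logarithm unless both $\mu_1$ and $\mu_2$ take positive and negative values along it.
\end{lem}

\begin{proof}
By symmetry, assume that $\mu_1\ge0$ along the path. Let $\mathcal P$ be the span of the monomials $x^{k_1}\bar x^{k_2}y^{k_3}\bar y^{k_4}$ with $k_1\ge k_2$, $k_2\in\Z_{\ge0}$ and $k_3,k_4\in\set0\cup[1,\infty)$. It contains the harmonic functions with $\mu_1\ge0$. For two monomials $P,v$ with exponents $l_i,k_i$,
\[
Q(P,v)=(l_1k_3-l_3k_1)(l_2k_4-l_4k_2)\frac{Pv}{\abs{xy}^2}.
\]
Let $v\in\mathcal P$, and let the $l_i$ be nonnegative integers. Whenever an exponent of $Pv/\abs{xy}^2$ would be negative, one of the two factors vanishes. So each step produces sources $E(m,s)$ with $m\in\Z_{\ge0}$ and $s\ge0$. By \eqref{eqn:finite} and Lemma \ref{lem:linear}(2), $R$ maps these into $\mathcal P$.
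\end{proof}

\begin{lem}\label{lem:gap}
On harmonic data with modes in $\Lambda$, the operator $\N$ raises the degree by at least $2\gamma$. Its part $\N_0$ of degree exactly $2\gamma$ comes from the two-step paths built from $A$ and $\bar A$ along which both $\mu_1$ and $\mu_2$ change sign.
\end{lem}

\begin{proof}
By \eqref{eqn:cost} and Lemma \ref{lem:sign}, it is enough to show that paths of length one do not contribute. Suppose that both components change sign along such a path. Its two modes are then $(\mu_1,\mu_2)$ and $(\mu_1-a,\mu_2+b)$, with $0<\mu_1<a$ and $-b<\mu_2<0$. Write $(\mu_1,\mu_2)=k(\mu,-\nu)+n(a,-b)$. Then $k\ne0$, and
\[
\abs k\abs{\frac\mu a-\frac\nu b}=\abs{\frac{\mu_1}a+\frac{\mu_2}b}<1 .
\]
This is impossible in case (M2). In case (M1) it forces $k=\pm1$, so that $\mu_1-\mu_2\notin\Z$.

Along any path, the degree minus $(\mu_1-\mu_2)$ is constant modulo $2$, because the monomials $P$ have integer exponents. The degree of a harmonic function is congruent modulo $2$ to $\mu_1-\mu_2$ if the signs of its mode are $(+,-)$, and to $\mu_2-\mu_1$ if they are $(-,+)$. When $\mu_1-\mu_2\notin\Z$, a path from one of these quadrants to the other therefore ends at a degree where its mode has no harmonic function. Such a path contributes nothing to $\N$.
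\end{proof}

We now compute $\N_0$ on the orbit of $V$. Note that
\begin{equation}\label{eqn:A}
-Q(A,v)=\bar x^{a-1}y^{b-1}v_{x\bar y},\qquad -Q(\bar A,v)=x^{a-1}\bar y^{b-1}v_{y\bar x}.
\end{equation}
Set
\[
g_h(t)=(h-t+1)_{a-1}(t+1)_{b-1},\qquad T(h)=\frac{(a-1)!\,(b-1)!}{(a+b-1)!}(h+1)_{a+b-1}.
\]
The polynomial $T$ has degree $\gamma+1$. Vandermonde's identity gives $\sum_{t=0}^hg_h(t)=T(h)$ for integers $h\ge0$.

\subsection{The case (M1)}

\begin{lem}\label{lem:M1}
In the mode $(\mu,-\nu)$,
\[
\N_0H_j=(-1)^b\abs\kappa^2\,\frac2\pi\,\frac{\sin\pi\mu\,\sin\pi\nu}{\sin\pi(\mu+\nu)}\;T(j)\,T(j+\mu+\nu-1)\,H_{j+\gamma}.
\]
\end{lem}

\begin{proof}
A two-step path starting with $\bar A$ has no sign change. The path $A,A$ ends in the quadrant $(-,+)$ and does not contribute, as in the proof of Lemma \ref{lem:gap}. There remains $A$ followed by $\bar A$. We omit the factor $\abs\kappa^2$.

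Put $h=j+\mu+\nu-1\notin\Z$. In the intermediate mode $(\mu-a,b-\nu)$, let $f_t=E(h-1-t,t)$. By \eqref{eqn:A},
\begin{equation}\label{eqn:first}
-Q(A,H_j)=\sum_{s=0}^j(-1)^sg_j(s)f_{s+\nu-1}.
\end{equation}
So we need to find
\[
\Phi(t)=\Ob\bigl(-Q(\bar A,Rf_t)\bigr).
\]
We determine it for complex $t$ from a difference equation.

Since $a-\mu\ge5$ and $b-\nu\ge5$, the map $t\mapsto f_t\in C^\alpha(S)$ is holomorphic for $-2<\re t<h+1$. Each of the four Gamma factors contributes a growth $e^{\pi\abs{\im t}/2}$ by Stirling's formula. Hence $\Phi$ is holomorphic in this strip, and
\begin{equation}\label{eqn:growth}
\abs{\Phi(t)}\le C(1+\abs t)^Ce^{2\pi\abs{\im t}},\qquad \Phi(-1)=\Phi(h)=0 .
\end{equation}
The two zeros come from $f_{-1}=f_h=0$.

Let $-1<\re t<h+1$. Since $h\notin\Z$, \eqref{eqn:shift} gives $R(f_t+f_{t-1})=E(h-t,t)$. By \eqref{eqn:A},
\[
-Q(\bar A,E(h-t,t))=g_h(t)\,E(h-t+a-\mu-1,\ t+b-\nu-1),
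\]
where the right hand side has mode $(\mu,-\nu)$. Its two indices add up to $j+\gamma-1$. Lemma \ref{lem:ob} therefore yields
\begin{equation}\label{eqn:difference}
\Phi(t)+\Phi(t-1)=\epsilon\,g_h(t)\sin\pi(t-\nu),\qquad\epsilon=(-1)^b\frac2\pi .
\end{equation}

Let $W$ be the polynomial with $W(t)-W(t-1)=g_h(t)$ and $W(-1)=0$. The value $W(h)$ is a polynomial in $h$ that agrees with $T(h)$ at the positive integers, so $W(h)=T(h)$. By \eqref{eqn:difference}, the function $\Phi(t)-\epsilon W(t)\sin\pi(t-\nu)$ changes sign under $t\mapsto t-1$. It thus extends to an entire function, which is a Fourier series in the $e^{\sqrt{-1}\pi kt}$ with $k$ odd. By \eqref{eqn:growth}, only $k=\pm1$ occur. The two zeros fix both coefficients:
\[
\Phi(t)=\epsilon\left(W(t)\sin\pi(t-\nu)-T(h)\frac{\sin\pi(h-\nu)}{\sin\pi h}\sin\pi t\right).
\]
At $t=s+\nu-1$ the first summand vanishes, and
\[
\Phi(s+\nu-1)=(-1)^s\,\epsilon\,T(h)\,\frac{\sin\pi\mu\,\sin\pi\nu}{\sin\pi(\mu+\nu)} .
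\]
Insert this in \eqref{eqn:first} and sum over $s$.
\end{proof}

\subsection{The case (M2)}
Here $\mu+\nu\in\Z$, and the two components of the mode change sign at different steps.

\begin{lem}\label{lem:M2}
The operator $\N_0$ exchanges the modes $(a/2,-3b/2)$ and $(-3a/2,b/2)$. In either mode, $\N_0H_j=C_jH_{j'}$ with $\abs{C_j}\ge c(j+1)^{2\gamma+2}$, where $c>0$ is independent of $j$.
\end{lem}

\begin{proof}
Start from $(a/2,-3b/2)$. The only two-step path with both sign changes is $A,A$. Put $h=j+a/2+b-1\notin\Z$. In the intermediate mode $(-a/2,-b/2)$, \eqref{eqn:A} and \eqref{eqn:shift} give
\begin{align*}
-Q(A,H_j)&=\sum_{s=0}^j(-1)^sg_j(s)E(h-s-b,\ s+b-1),\\
RE(h-1-t,t)&=\sum_{k=0}^t(-1)^{t-k}E(h-k,k)\qquad(t\in\Z,\ 0\le t\le j+b-1).
\end{align*}
The second step gives, in the mode $(-3a/2,b/2)$,
\[
-Q(A,E(h-k,k))=(h-k+\tfrac a2+1)_{a-1}(k+1)_{b-1}\,E(h-k-1,\ k+\tfrac b2-1).
\]
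Since $b$ is odd, Lemma \ref{lem:ob} shows that the last $E$ has obstruction $\pm(-1)^k\frac2\pi$, with the sign $\pm$ independent of $k$. All alternating signs cancel, and
\[
\abs{C_j}=\frac2\pi\abs\kappa^2\sum_{s=0}^j\sum_{k=0}^{s+b-1}g_j(s)\,(h-k+\tfrac a2+1)_{a-1}(k+1)_{b-1}.
\]
Every summand is positive. For large $j$, those with $j/4\le k\le j/2\le s\le3j/4$ are at least $cj^{2\gamma}$, and there are at least $cj^2$ of them.

Exchanging $z_1$ with $z_2$ and $a$ with $b$ turns the path $\bar A,\bar A$ from $(-3a/2,b/2)$ into the path just computed.
\end{proof}

Combining the two cases, we obtain the estimate that causes the divergence.

\begin{prop}\label{prop:growth}
There is $c>0$ such that $\norm{\N_0^JV}_{L^2(S)}\ge c^J(J!)^2$ for all $J\ge1$.
\end{prop}

\begin{proof}
The function $\N_0^iV$ is a multiple of some $H_{j_i}$ of degree $\sigma_0+2\gamma i$, in one of at most two modes. So $j_i=\gamma i+O(1)$. By Lemma \ref{lem:M1} or Lemma \ref{lem:M2}, the $i$-th step has a factor of modulus at least $c(i+1)^{2\gamma+2}$. By \eqref{eqn:norm}, $\norm{H_{j_J}}\ge c^J(J!)^{-2\gamma}$.
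\end{proof}

\section{Divergence}\label{sec:divergence}

\subsection{Counting logarithms}
Let $u$ be as in Theorem \ref{thm:main}. Write $c(u)=\mathbf c_0+\mathbf c_1$, where $\mathbf c_0$ is the part with modes in $\Z(a,-b)$. Expand the formal solution with harmonic data $\mathbf c_0+t\mathbf c_1$ in powers of $t$:
\[
U+tu^{(1)}+t^2u^{(2)}+\cdots .
\]
The sum is finite in each degree, and at $t=1$ it is the expansion of $u$. All modes lie in $\Lambda$. The series $U$ is of the kind studied in Section \ref{sec:linear}, and
\[
Lu^{(1)}=0,\qquad c(u^{(1)})=\mathbf c_1 .
\]
For $n\ge2$ we have $c(u^{(n)})=0$. Moreover, $Lu^{(n)}$ is a combination of the expressions $Q(u^{(i)},u^{(n-i)})$ and $e^{-\lambda(r^2+U)}u^{(i_1)}\cdots u^{(i_k)}$, where $k\ge2$, all indices are positive and $i_1+\dots+i_k=n$.

Say that $r^\sigma(\log r)^m$, times a function on $S$, has \emph{height} $\sigma-2-2\gamma m$ when it occurs in a solution. When it occurs in a right hand side, say that it has height $\sigma-2\gamma m$.

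\begin{lem}\label{lem:height}
For $n\ge1$, all heights in $u^{(n)}$ are at least
\[
(\sigma_0-2)+(n-1)(\sigma_0-2-2\gamma).
\]
\end{lem}

\begin{proof}
Let $v$ be a formal solution of $Lv=0$ with modes in $\Lambda$ and degrees at least $\sigma'$. By Lemma \ref{lem:gap}, $c(\partial^mv)=\N^mc(v)$ has degrees at least $\sigma'+2\gamma m$, and so does $\partial^mv$. Thus
\begin{equation}\label{eqn:logcost}
\text{$(\log r)^m$ occurs in $v$ only in degrees $\ge\sigma'+2\gamma m$.}
\end{equation}
With (S3), this proves the case $n=1$.

Next, let $Lw=r^{\sigma'-2}(\log r)^lf$, where $f$ is a function on $S$ with modes in $\Lambda$ and $c(w)=0$. Then $w$ has degrees at least $\sigma'$, and $L\partial^{l+1}w=0$. By \eqref{eqn:logcost}, a power $(\log r)^m$ with $m>l$ occurs in $w$ only in degrees at least $\sigma'+2\gamma(m-l-1)$. Hence solving $Lw=f$ with $c(w)=0$ lowers the minimal height by at most $2\gamma$.

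Heights add under $Q$. The height of a product is at least the sum of the heights of its factors, and multiplication by $e^{-\lambda(r^2+U)}$ does not lower it. By induction, a source with $k\ge2$ factors has heights at least
\[
n(\sigma_0-2)-2\gamma(n-k)\ge n(\sigma_0-2)-2\gamma(n-2).
\]
Subtracting $2\gamma$ gives the claim.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
The monomial $r^{\sigma_0+2\gamma J}(\log r)^J$ has height $\sigma_0-2$. The series $U$ has no logarithms. Since $\sigma_0-2-2\gamma>0$, Lemma \ref{lem:height} shows that this monomial occurs only in $u^{(1)}$. It also shows that no higher power of $\log r$ occurs in this degree.

By (S3) and Lemma \ref{lem:gap}, the harmonic part of $u_{\sigma_0+2\gamma J,J}$ is therefore
\begin{equation}\label{eqn:top}
\frac1{J!}\re\bigl(\kappa'\N_0^JV\bigr).
\end{equation}
The function $\N_0^JV$ has a nonzero mode, so it is orthogonal to its conjugate. Proposition \ref{prop:growth} now gives \eqref{eqn:factorial}.

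Finally, by Chebyshev's inequality, a monic polynomial of degree $J$ has supremum at least $(l/4)^J$ on any interval of length $l$. Apply this to the $L^2(S)$ pairing of $r^{-\sigma_0-2\gamma J}u_{\sigma_0+2\gamma J}$ with its top coefficient, as a polynomial in $\log r$. It follows that $\sup\abs{u_{\sigma_0+2\gamma J}}\ge c_1^JJ!$ on any given annulus, for some $c_1>0$. \qed

\section{Compact examples}\label{sec:compact}

Let $\mathcal H$ be the finite dimensional space of real harmonic functions spanned by $\re A$, $\im A$ and the real harmonic functions of degree at most $\sigma_0$ with modes in $\Lambda\setminus\Z(a,-b)$. For a function $w$ with an expansion, let $\Pi w$ be the component of $c(w)$ in $\mathcal H$. We look for a $\G$-invariant K\"ahler--Einstein metric for which $\Pi u$ is a nonzero multiple of $\re(A+V)$.

\subsection{The pairs}
Choose a multiple $N$ of $\abs\G$ with $N>\sigma_0$; in particular $N\ge5$. Let $\G_N\supset\G$ be the group of rotations of $z_1,z_2$ by $N$-th roots of unity. Then $\Pi$ vanishes on $\G_N$-invariant functions.

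The $i$-th factor of $X=\mathbb P^1\times\mathbb P^1$ carries a unique metric $\omega_i$ with $Ric(\omega_i)=-\omega_i$ that has angle $2\pi\beta_i$ at $0$ and angle $\pi$ at the $N$ points $z_i^N=\rho_i$, where $\rho_i>0$ \cite{Tro}. Near a cone point of angle $2\pi\beta$, it has the potential $-2\log(1-\abs\zeta^{2\beta})$ in a suitable holomorphic coordinate $\zeta$. The product $\omega_0=\omega_1+\omega_2$ is the $\G_N$-invariant K\"ahler--Einstein metric of the corresponding pair $(X,D_0)$. We choose $\rho_1,\rho_2$ so that
\[
\varphi_0:=\log(\omega_0^2/\omega_\beta^2)=r^2+u_0,\qquad u_0\in C^{2,\alpha}_{2+\alpha}.
\]

Let $\triangle_0=\tr_{\omega_0}\ddb$. By the maximum principle and the Schauder estimate, $1-\triangle_0$ is an isomorphism from $C^{2,\alpha}_\beta(X)$ to $C^\alpha(X)$. Its inverse extends to a contraction of $L^1(\omega_0^2)$, and it maps $L^q$ to $L^\infty$ for $q>2$. Put
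\[
\K=(1-\triangle_0)^{-1}-1 .
\]

Let $p=(p_1,\dots,p_k)$ be a tuple of $\G$-invariant polynomials of degree at most $N$ in each variable, viewed as sections of $\mathcal O(N,N)$. Call $p$ \emph{admissible} if the curves $C_i=\set{p_i=0}$ are smooth and $D_0+\sum C_i$ has simple normal crossings. No $C_i$ then passes through the origin. For small $\varepsilon>0$, let $\omega=\omega_{\varepsilon,p}$ be the conical K\"ahler--Einstein metric of the pair
\[
\Bigl(X,\ D_0+\varepsilon\sum C_i\Bigr).
\]
It exists, has bounded potentials and is smooth off the divisor by \cite[Theorem A]{GP}. It is $\G$-invariant by uniqueness.

Give $\mathcal O(kN,kN)$ an invariant hermitian metric whose curvature $\theta$ is a constant linear combination of $\omega_1$ and $\omega_2$. Write $\abs p$ for the norm of $p_1\cdots p_k$. Then $\omega=\omega_0+\varepsilon\theta+\ddb\psi$, with $\psi$ bounded and $\omega^2=e^\psi\abs p^{-2\varepsilon}\omega_0^2$. Off the divisor,
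\[
f:=\log(\omega^2/\omega_0^2)=\psi-\varepsilon\log\abs p^2\qquad\text{satisfies}\qquad\omega=\omega_0+\ddb f .
\]
The expected first order term of $f$ is $\varepsilon w_p$, where
\[
w_p=\K\log\abs p^2+\tr_{\omega_0}\theta .
\]
This function solves $\triangle_0w_p=w_p$ off the curves $C_i$, and $w_p+\log\abs p^2$ is bounded.

\subsection{Estimates for the potential}
Let $p$ range over a compact set of admissible tuples. We apply the maximum principle as in \cite{Jef}: we add $\pm\delta\log\abs s^2$, where $s$ defines the support of the divisor, so that the extremum is attained off the divisor, and then let $\delta\to0$.

\begin{lem}\label{lem:potential}
There are a neighborhood $\Omega$ of the origin and a constant $C$ such that, for small $\varepsilon$,
\[
\norm{f-\varepsilon w_p}_{L^1(X)}\le C\varepsilon^2,\qquad\norm f_{C^{2,\alpha}_\beta(\Omega)}\le C\varepsilon .
\]
For fixed $\varepsilon$, the function $f\in C^0(\Omega)$ depends continuously on $p$.
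\end{lem}

\begin{proof}
\emph{Step 1.} At a minimum of $f$ we have $\omega\ge\omega_0$, so $f\ge0$. By the arithmetic-geometric mean inequality,
\[
2+\triangle_0f=\tr_{\omega_0}\omega\ge2e^{f/2}\ge2+f .
\]
Since $f-\varepsilon w_p$ is bounded, the maximum principle gives $f\le\varepsilon w_p$. With respect to the measure $\omega_0^2$,
\[
\int(e^f-1)=\int(2\varepsilon\theta\wedge\omega_0+\varepsilon^2\theta^2),\qquad\int w_p=2\int\theta\wedge\omega_0 .
\]
Moreover, $0\le e^f-1-f\le\varepsilon^2w_p^2e^{\varepsilon w_p}$, and the integral of this bound is $O(\varepsilon^2)$. This proves the first estimate.

\emph{Step 2.} Let $h_i=\tr_\omega\omega_i$, which is a bounded function. The Chern--Lu inequality for the projection to the $i$-th factor gives $\triangle_\omega\log h_i\ge h_i-1$. Hence $h_i\le1$ and $\tr_\omega\omega_0\le2$.

Fix a ball $\Omega'$ about the origin that stays away from the other components of the divisor. On $\Omega'$ we have $0\le f\le C\varepsilon$. The two eigenvalues of $\omega_0$ with respect to $\omega$ thus have sum at most $2$ and product at least $1-C\varepsilon$. Therefore
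\begin{equation}\label{eqn:small}
\abs{\ddb f}_{\omega_0}\le C\sqrt\varepsilon\quad\text{on }\Omega'.
\end{equation}

\emph{Step 3.} Away from the origin the divisor is smooth in $\Omega'$. Chen and Wang \cite{CW} prove that a K\"ahler--Einstein metric uniformly equivalent to the cone metric along a smooth divisor has potentials in $C^{2,\alpha}_\beta$, for all $\alpha<\min(1,1/\beta-1)$. So $f\in C^{2,\alpha}_\beta$ locally on $\Omega'\setminus\set0$. Write the equation as
\[
\triangle_0f-f=(e^f-1-f)-(\ddb f)^2/\omega_0^2 .
\]
Let $\norm\cdot^*$ be the interior $C^{2,\alpha}_\beta$ norm on a fixed annulus, weighted by the distance to its boundary. By \eqref{eqn:small}, the Schauder estimate gives $\norm f^*\le C\varepsilon+C\sqrt\varepsilon\norm f^*$. Hence $\norm f^*\le C\varepsilon$.

\emph{Step 4.} Let $\chi$ be a cut-off function equal to $1$ near the origin, supported in $\Omega'$, with $d\chi$ supported inside this annulus. Then
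\[
(\omega_0+\ddb(\chi f))^2=e^{\chi f+F}\omega_0^2\quad\text{on }X\setminus D_0 .
\]
Here $F$ vanishes off the support of $d\chi$, and $\norm F_{C^\alpha}\le C\varepsilon$ by Step 3. By the implicit function theorem, this equation has a solution with $C^{2,\alpha}_\beta(X)$ norm at most $C\varepsilon$. By the maximum principle, that solution is $\chi f$. This proves the second estimate.

\emph{Step 5.} Fix $\varepsilon$ and let $p^{(l)}\to p$. By Step 1, $\varepsilon\log\abs{p^{(l)}}^2\le\psi_l\le C$. So a subsequence of the quasi-plurisubharmonic functions $\psi_l$ converges in $L^1$ and almost everywhere. Their Monge--Amp\`ere densities with respect to a smooth volume form are bounded in $L^q$ for some $q>1$, and they converge in $L^1$. Ko\l odziej's stability theorem \cite{Kol} says that the normalized potentials then converge uniformly to the solution for the limit density. The limit therefore solves the equation for $p$, and by uniqueness it is $\psi$.
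\end{proof}

Near the origin, $\varphi=\varphi_0+f$ solves \eqref{eqn:main} with $\lambda=-1$. By Lemma \ref{lem:linear}(3),
\[
\varphi=\varphi(0)+c_1\abs x^2+c_2\abs y^2+O(r^{2+\alpha}).
\]
Here $c_i=1+O(\varepsilon)$, and the equation gives $c_1c_2=e^{\varphi(0)}$. So there is a positive diagonal matrix $\mathsf T=1+O(\varepsilon)$ such that
\[
\varphi\circ\mathsf T-\varphi(0)=r^2+u_{\varepsilon,p}
\]
solves \eqref{eqn:main} and satisfies (S1). This function is $\log(\omega^2/\omega_\beta^2)$ in the rescaled coordinates.

\begin{lem}\label{lem:limit}
For each small $\varepsilon$, the vector $\Pi u_{\varepsilon,p}$ is continuous in $p$. As $\varepsilon\to0$, we have $\varepsilon^{-1}\Pi u_{\varepsilon,p}\to\Pi w_p$ uniformly in $p$.
\end{lem}

\begin{proof}
Continuity follows from Lemma \ref{lem:potential} and the remark after Proposition \ref{prop:expansion}.

The functions $v=(u_{\varepsilon,p}-u_0)/\varepsilon$ are bounded in $C^{2,\alpha}_{2+\alpha}$, by Lemmas \ref{lem:potential} and \ref{lem:linear}(3). They solve
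\[
\triangle v+Q(u_0,v)+\tfrac\varepsilon2Q(v,v)=e^{\varphi_0}\,\frac{e^{\varepsilon v}-1}\varepsilon ,
\]
so they have expansions with uniform bounds. Take a sequence with $\varepsilon\to0$ and $p\to p_\infty$. Then $f/\varepsilon\to w_{p_\infty}$ uniformly near the origin. Along a subsequence, $v$ thus converges to the sum of $w_{p_\infty}$ and a $\G_N$-invariant function, which comes from $\varphi_0\circ\mathsf T-\varphi_0$ and the constant. Since $\Pi u_0=0$, we get $\varepsilon^{-1}\Pi u_{\varepsilon,p}=\Pi v\to\Pi w_{p_\infty}$.
\end{proof}

\subsection{Moving the curves}

\begin{lem}\label{lem:onto}
There is an admissible tuple $p$ of $\G_N$-invariant polynomials at which the map $p\mapsto\Pi w_p\in\mathcal H$, defined on $\G$-invariant tuples, is a $C^1$ submersion.
\end{lem}

\begin{proof}
The map is a sum over the entries of the tuple, so we first consider a single polynomial $p$. If $g\in L^1$ is $\G$-invariant and pluriharmonic on a ball about the origin, then $\K g$ solves $\triangle_0w=w$ on that ball. For a fixed ball, $g\mapsto\Pi\K g$ is continuous in $L^1$.

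Suppose that $\set{p=0}+D_0$ has simple normal crossings; the curve $\set{p=0}$ may have nodes. For $p'$ near $p$ and a fixed section $q$, the functions $q/p'$ are bounded in $L^{3/2}(\omega_0^2)$. This is seen in local coordinates in which $p'$ is $z_1$ or $z_1z_2-\delta$. So $p'\mapsto q/p'$ is continuous in $L^1$. It follows that $\Pi w_p$ is $C^1$ in $p$, with derivative
\[
q\mapsto\Pi\K\bigl(2\re(q/p)\bigr).
\]

We claim that the images of these derivatives, taken over all admissible $\G_N$-invariant $p$, span $\mathcal H$. Let $\ell$ be a linear functional on $\mathcal H$ that annihilates them, and extend $\ell\circ\Pi\circ\K$ complex linearly. The $\G_N$-invariant sections have no base points, so the admissible ones are dense among them by Bertini's theorem. By continuity, $\ell\circ\Pi\circ\K$ annihilates
\[
\frac{z_1^{k_1}z_2^{k_2}}{(z_1^N-\tau_1)(z_2^N-\tau_2)}
\]
whenever $\tau_i\notin\set{0,\rho_i}$, $0\le k_i<N$ and the numerator is $\G$-invariant.

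Integrate in $\tau_1,\tau_2$ and use the Cauchy--Pompeiu formula. This shows that $\ell\circ\Pi\circ\K$ annihilates $z_1^{k_1}z_2^{k_2}\chi_1(z_1^N)\chi_2(z_2^N)$ for all $\chi_i\in C_c^\infty(\mathbb C\setminus\set{0,\rho_i})$. We may decompose any $\G$-invariant function under $\G_N$ and approximate it in $L^1$ by sums of such products. Hence $\ell\circ\Pi\circ\K$ annihilates every $\G$-invariant $g\in L^1$ that vanishes near the origin.

Let $H\in\mathcal H$. The linear version of Proposition \ref{prop:expansion}(2) gives a real $\G$-invariant solution $h$ of $\triangle_0h=h$ near the origin with $\Pi h=H$. Take $g=(1-\triangle_0)(\chi h)$, where $\chi$ is a radial cut-off. Near the origin, $g=0$ and $\K g=h$. Hence $\ell(H)=0$, which proves the claim.

Finitely many polynomials suffice to span $\mathcal H$, and spanning is an open condition. By Bertini's theorem, a small $\G_N$-invariant perturbation of them is an admissible tuple.
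\end{proof}

\subsection{The proof of Theorem \ref{thm:global}}
Let $p^0$ be the tuple given by Lemma \ref{lem:onto}. Since it is $\G_N$-invariant, $\Pi w_{p^0}=0$. Choose a small closed ball $B$ of admissible tuples, centered at $p^0$ and of dimension $\dim\mathcal H$, on which $p\mapsto\Pi w_p$ is a diffeomorphism onto its image. Choose $\delta>0$ such that $\delta\re(A+V)$ is an interior point of that image.

By Lemma \ref{lem:limit}, the continuous maps $p\mapsto\varepsilon^{-1}\Pi u_{\varepsilon,p}$ converge uniformly on $B$ to this diffeomorphism. By Brouwer's degree, for each small rational $\varepsilon>0$ there is $p\in B$ with
\[
\Pi u_{\varepsilon,p}=\varepsilon\delta\re(A+V).
\]
This gives (S2) and (S3), and (S1) was checked above. The divisor $D=D_0+\varepsilon\sum C_i$ has all the required properties, and Theorem \ref{thm:main} applies. \qed

\subsection{The proof of Corollary \ref{cor:main}}
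For the compact examples, take the product of the pair in Theorem \ref{thm:global} with a projective manifold of dimension $n-2$ with ample canonical bundle. The K\"ahler--Einstein metric is the product metric. For fixed tangential coordinates, its potential differs from the two-dimensional one by a constant.

For the local examples, let $\lambda\in\mathbb R$. Apply Proposition \ref{prop:expansion}(2), with order greater than $\sigma_0$, to the formal solution with harmonic data $\re(A+V)$. The resulting solution satisfies (S1)--(S3), so Theorem \ref{thm:main} applies. Then take the product with a smooth K\"ahler--Einstein germ having the same constant $\lambda$. \qed

\end{document}
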